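# The optimal resolvent estimate for coupled passive systems, and the sharp decay rate of the wave–heat system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nicaise, Paunonen and Seifert bounded the resolvent of two coupled passive boundary nodes in terms of the components. We replace their bound by a smaller one that needs no coercivity, allows a frequency-dependent reference damping, and has a converse. For the standard coupling it is optimal, up to an absolute constant, for every second component at every frequency. As an application, we prove the decay rate $1/t$ expected by Zhang and Zuazua for the multidimensional wave–heat system under geometric control. The interface may meet the outer boundary transversally, and the heat coefficients need only be bounded and measurable.

## 1. Results

### 1.1 Setting

All Hilbert spaces are complex. A *passive node* $(G,L,K)$ on $(U,X)$ consists of a Hilbert space $D(L)$, continuously embedded in $X$, and bounded maps $L:D(L)\to X$ and $G,K:D(L)\to U$. We require that $G$ is onto, that $L|_{\ker G}$ generates a $C_0$-semigroup, and that
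$$\operatorname{Re}\langle Lx,x\rangle\le \operatorname{Re}\langle Gx,Kx\rangle,\qquad x\in D(L).$$
The node is *strong* if $D(L)$ carries the graph norm of $L$. Strong passive nodes are the impedance passive boundary nodes of [NPS].

If $R(\lambda)$ is the resolvent of $L|_{\ker G}$, there is a unique bounded $H(\lambda):U\to D(L)$ with
$$x=R(\lambda)(\lambda-L)x+H(\lambda)Gx,\qquad x\in D(L).\tag{1}$$
The transfer function $P(\lambda)=KH(\lambda)$ satisfies $\operatorname{Re}P(\lambda)\ge0$ for $\operatorname{Re}\lambda\ge0$.

Let $(G_j,L_j,K_j)$, $j=1,2$, be passive nodes on $(U_j,X_j)$, the first one strong, and let $J\in\mathcal B(U_1,U_2)$. The coupled operator is $A=\operatorname{diag}(L_1,L_2)$, with domain defined by
$$G_1x_1=J^*K_2x_2,\qquad G_2x_2=-JK_1x_1.$$
Put $A_2=L_2|_{\ker G_2}$. For $Q\in\mathcal B(U_2)$, let $A_Q$ be the restriction of $L_1$ to $\ker(G_1+J^*QJK_1)$.

Call $Q$ *sectorial* if $\operatorname{Re}Q\ge0$ and $|\operatorname{Im}\langle Qu,u\rangle|\le\beta\operatorname{Re}\langle Qu,u\rangle$ for some $\beta$. Then $(G_1+J^*QJK_1,L_1,K_1)$ is a strong passive node (see §2), and we write $H_Q$ for its function $H$. The norm of a resolvent is $\infty$ at a point of the spectrum.

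### 1.2 The known estimate

The main theorem of [NPS, Theorem 3.1] assumes that both nodes are strong, that $Q=Q^*\ge0$ is fixed, and that $\operatorname{Re}P_2(is)\ge\eta(s)I$ with $\eta(s)>0$. It states that
$$\|(is-A)^{-1}\|\lesssim M_0(s)+N_0(s)^2M_2(s)^2\,\frac{1+\|P_2(1+is)\|^2}{\eta(s)}.\tag{2}$$
Here $M_0,M_2,N_0$ are bounded away from zero and majorise $\|(is-A_Q)^{-1}\|$, $\|(is-A_2)^{-1}\|$ and $\|H_Q(is)\|_{U_1\to X_1}$.

To my knowledge, (2) is the best general estimate available. Zhou [Zh] obtains finer information under additional hypotheses on individual resonances, and notes that his method does not improve (2).

### 1.3 The new estimate

Fix $s\in\mathbb R$ with $is\in\rho(A_2)$, and a sectorial $Q$, which may depend on $s$. Write
$$P=P_2(is),\quad H=H_2(is),\quad p(u)=\operatorname{Re}\langle Pu,u\rangle,\quad q(u)=\operatorname{Re}\langle Qu,u\rangle,$$
$$m_0=\|(is-A_Q)^{-1}\|,\qquad m_2=\|(is-A_2)^{-1}\|.$$
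When $m_0<\infty$, put $B_Q=H_Q(is)J^*\in\mathcal B(U_2,X_1)$. Let $k,\nu,\tau\in[0,\infty]$ be the least constants such that, for all $u,v\in U_2$,
$$|\langle(P-Q)u,v\rangle|^2\le k\,p(u)q(v),\qquad \|B_Q(P-Q)u\|^2\le\nu\,p(u),\qquad \|Hu\|_{X_2}^2\le\tau\,p(u).$$
Thus $k$ measures the mismatch between $P$ and $Q$, and $\tau$ compares stored energy with dissipated power in the second node.

**Theorem 1.** *The operator $A$ always generates a contraction semigroup. Moreover:*

*(a) If $m_0<\infty$, then $\|(is-A)^{-1}\|\le 12\,(m_0+m_2+\nu+\tau)$.*

*(b) If $k<\infty$, then*
$$\frac{m_0}{2+k}\le\|(is-A)^{-1}\|\le12\big((1+k)m_0+m_2+\tau\big).$$

**Theorem 1 contains (2).** Under the hypotheses of [NPS],
$$\nu\le \frac{N_0^2\|J\|^2(\|P\|+\|Q\|)^2}{\eta},\qquad \tau\le\frac{\|H\|^2}{\eta},\qquad m_2\le \frac{m_2\|P\|}{\eta}.$$
By [NPS, Proposition 2.4], $\|P\|\le(2+m_2)\|P_2(1+is)\|$ and $\|H\|^2\le(1+m_2)^2\|P_2(1+is)\|$. Inserting these bounds in (a) gives (2).

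**Coercivity is not needed.** If $P$ is sectorial with constant $\beta$, the choice $Q=\operatorname{Re}P$ gives $k\le\beta^2$, however degenerate $\operatorname{Re}P$ is.

**The gain can be an arbitrarily large power of $|s|$.** Suppose that, for some $c>0$,
$$\operatorname{Re}\langle L_2x,x\rangle\le\operatorname{Re}\langle G_2x,K_2x\rangle-c(\|G_2x\|^2+\|K_2x\|^2),$$
and take $Q=I$. Then $k\le2/c$ and $\|K_2(is-A_2)^{-1}\|^2\le m_2/c$. Inequality (5) below gives $\tau\le(2+1/c)^2m_2$. So Theorem 1 gives the bound $M_0+M_2$, whereas (2), with the estimate $N_0^2\lesssim M_0$ used in [NPS], gives $M_0M_2^2$.

The next result shows that the new bound is optimal at each frequency, even given complete knowledge of the second node.

**Theorem 2.** *Let $U_1=U_2\ne\{0\}$ and $J=Q=I$. Fix any second node, any $s$ with $is\in\rho(A_2)$, and any $M>0$. Let $\Sigma$ be the supremum of $\|(is-A)^{-1}\|$ over all strong passive first nodes with $m_0\le M$. Then*
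$$\tfrac1{19}\big((1+k)M+m_2+\tau\big)\le\Sigma\le12\big((1+k)M+m_2+\tau\big).$$

### 1.4 The wave–heat system

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded connected open set with $C^\infty$ boundary. Let $\phi\in C^2(\mathbb R^d;\mathbb R)$, and assume that both sets $\Omega_\pm=\Omega\cap\{\pm\phi>0\}$ are nonempty. The interface is $\Gamma=\Omega\cap\{\phi=0\}$.

We assume that $\nabla\phi\neq0$ on $\overline\Omega\cap\{\phi=0\}$, and that $\nabla\phi$ is not normal to $\partial\Omega$ on $\partial\Omega\cap\{\phi=0\}$. Thus the interface meets $\partial\Omega$ transversally or not at all.

Let $S\in L^\infty(\Omega_-;\mathbb C^{d\times d})$ satisfy $\operatorname{Re}S\ge cI$ for some $c>0$. Consider
$$\begin{cases}y_{tt}=\Delta y\ \text{ in }\Omega_+,\qquad w_t=\operatorname{div}(S\nabla w)\ \text{ in }\Omega_-,\\ y_t=w,\quad \mathbf n\cdot\nabla y=\mathbf n\cdot S\nabla w\ \text{ on }\Gamma,\end{cases}$$
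with Dirichlet conditions on $\partial\Omega$. The state is $(\nabla y,y_t,w)$ with the $L^2$ norm, and the energy $E(t)$ is half the squared norm. Let $A$ be the generator, defined precisely in §4, and $T(t)$ its semigroup.

The *geometric control condition* (GCC) says that every maximal generalized ray in $\overline\Omega$, in the sense of [BDL], meets $\{\phi<0\}$. The known rates for $\|T(t)A^{-1}\|$ under geometric control hypotheses are as follows.

- For $S=I$, Zhang and Zuazua [ZZ] proved $t^{-1/6}$ and expected $t^{-1}$ to be the sharp rate.
- For $S=I$ and a smooth interface away from $\partial\Omega$, Duyckaerts [D] proved an optimal observability inequality and deduced $t^{-1+\varepsilon}$. See [ALT] for a frequency-domain treatment of a closely related model.
- For $S\in L^\infty$, Heymoß [He] recently proved $t^{-1/2}$. He also showed that decay rates are independent of $S$ up to a loss.

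**Theorem 3.** *We have $i\mathbb R\subset\rho(A)$, and the following hold.*

*(a) The norms $\|(is-A)^{-1}\|$ for any two coefficients $S$ are comparable, uniformly in $s\in\mathbb R$.*

*(b) Under GCC, $\|(is-A)^{-1}\|\lesssim1+|s|$. Hence $\|T(t)A^{-1}\|=O(t^{-1})$, and $E(t)=o(t^{-2})$ for all data in $D(A)$.*

*(c) With or without GCC, for large $t$ we have $\|T(t)A^{-1}\|\gtrsim t^{-1}$ if $d\ge3$, and $\|T(t)A^{-1}\|\gtrsim(t\log t)^{-1}$ if $d=2$. The logarithm can be omitted if $\Omega_+$ is a disc compactly contained in $\Omega$.*

In Duyckaerts's setting, (b) is close to his observability inequality. The main advances in (b) are that the interface may meet the boundary and that $S$ may be rough. We do not treat the rougher geometries allowed in [ZZ, He].

## 2. Proof of Theorem 1

We use the following result [NPS, Proposition 2.6]. Let $(G,L,K)$ be a strong passive node, let $J$ and $Z$ be bounded, and let $\operatorname{Re}Z\ge cI$ with $c>0$. Then $(G+J^*ZJK,L,K)$ is a strong passive node, and
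$$\|H_Z(is)J^*\|^2\le c^{-1}\|(is-A_Z)^{-1}\|,\qquad is\in\rho(A_Z).$$

A sectorial $Q$ factors as $Q=D(I+iT)D$, with $D=(\operatorname{Re}Q)^{1/2}$ and $T$ bounded and self-adjoint. Apply the quoted result with $DJ$ in place of $J$ and $Z=I+iT$. It shows that $Q$ defines a strong passive node and that, if $m_0<\infty$,
$$q(B_Q^*g)\le m_0\|g\|^2,\qquad g\in X_1.\tag{3}$$

For a generator $A$ of a contraction semigroup, $is-A$ is invertible as soon as it is bounded below, because boundary points of the spectrum are approximate eigenvalues. We also use that, for $t,a,b\ge0$,
$$t\le a+\sqrt{bt}\quad\Longrightarrow\quad t\le2a+b.\tag{4}$$

**Generation.** Adding the two passivity inequalities shows that $A$ is dissipative. Given $f=(f_1,f_2)$ and $\varepsilon>0$, put $Z=P_2(1)+\varepsilon I$. By the quoted result we can solve
$$(1-L_1)x_1^\varepsilon=f_1,\qquad (G_1+J^*ZJK_1)x_1^\varepsilon=J^*K_2(1-A_2)^{-1}f_2.$$
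Set $u^\varepsilon=-JK_1x_1^\varepsilon$ and $x_2^\varepsilon=(1-A_2)^{-1}f_2+H_2(1)u^\varepsilon$. Then $G_2x_2^\varepsilon=u^\varepsilon$ and $G_1x_1^\varepsilon=J^*(K_2x_2^\varepsilon+\varepsilon u^\varepsilon)$. Passivity gives $\|x^\varepsilon\|\le\|f\|$.

Since the first node is strong, $x_1^\varepsilon$ is bounded in $D(L_1)$. Hence $u^\varepsilon$ is bounded in $U_2$, and $x_2^\varepsilon$ is bounded in $D(L_2)$. A weak limit point $x$ as $\varepsilon\to0$ lies in $D(A)$ and satisfies $(1-A)x=f$. The Lumer–Phillips theorem applies.

**Part (a).** Put $R_2=(is-A_2)^{-1}$ and $C=K_2R_2$. Passivity applied to $R_2g+Hu$ gives
$$\operatorname{Re}\langle R_2g,g\rangle+\operatorname{Re}\langle g,(H+C^*)u\rangle+p(u)\ge0.$$
Taking $g=-(H+C^*)u/(2m_2)$ yields
$$\|(H+C^*)u\|^2\le4m_2\,p(u).\tag{5}$$
We may assume that $\Theta=m_0+m_2+\nu+\tau$ is finite. By (5),
$$\|C^*u\|^2\le(\sqrt\tau+2\sqrt{m_2})^2p(u)\le5(\tau+m_2)p(u).\tag{6}$$
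For $z=B_Q^*g$, inequality (3) gives
$$p(z)=\operatorname{Re}\langle B_Q(P-Q)z,g\rangle+q(z)\le\sqrt{\nu p(z)}\,\|g\|+m_0\|g\|^2.$$
So $p(z)\le(2m_0+\nu)\|g\|^2$ by (4). Together with (6), this gives
$$\|B_QC\|^2\le5(\tau+m_2)(2m_0+\nu)\le4\Theta^2.$$

Let $x\in D(A)$, $f=(is-A)x$ and $u=G_2x_2=-JK_1x_1$. As in [NPS], we apply (1) to each component:
$$x_2=R_2f_2+Hu,\qquad K_2x_2=Cf_2+Pu,$$
$$x_1=(is-A_Q)^{-1}f_1+B_QCf_2+B_Q(P-Q)u.$$
Therefore $\|x\|\le3\Theta\|f\|+\sqrt{\Theta p(u)}$.

Passivity of the first node gives $\operatorname{Re}\langle K_2x_2,u\rangle\le\operatorname{Re}\langle f_1,x_1\rangle$. By (6),
$$p(u)\le\|f\|\|x\|+\sqrt{5\Theta p(u)}\,\|f\|,$$
so $\sqrt{p(u)}\le\sqrt{\|f\|\|x\|}+\sqrt{5\Theta}\,\|f\|$. It follows that
$$\|x\|\le(3+\sqrt5)\Theta\|f\|+\sqrt{\Theta\|f\|\|x\|}.$$
Now (4) gives $\|x\|\le(7+2\sqrt5)\Theta\|f\|\le12\Theta\|f\|$.

**Part (b).** If $m_0<\infty$, take $v=B_Q^*g$ in the definition of $k$ and use (3). This gives $\nu\le km_0$, and the upper bound follows from (a).

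For the lower bound, we first show that $P$ is sectorial and that
$$|\langle(P-Q)u,v\rangle|^2\le k\,q(u)p(v).\tag{7}$$
The definition of $k$ gives $|p-q|\le\sqrt{kpq}$. By (4), $p\le(2+k)q$ and $q\le(2+k)p$. Hence $P$ is sectorial, and $P-Q=D(N-I)D$ for a bounded operator $N$ on $\overline{\operatorname{Ran}D}$ with $\operatorname{Re}\langle NDu,Du\rangle=p(u)$.

The inequality defining $k$ now reads $\|(N-I)z\|^2\le k\operatorname{Re}\langle Nz,z\rangle$. This is equivalent to
$$\|(N-I)(N+I)^{-1}\|^2\le k/(k+4).$$
The latter condition is unchanged when $N$ is replaced by $N^*$, which proves (7).

Suppose that $m=\|(is-A)^{-1}\|<\infty$. If $x_1\in D(A_P)$, then $(x_1,-HJK_1x_1)\in D(A)$, and $is-A$ maps this vector to $((is-A_P)x_1,0)$. So $\|(is-A_P)^{-1}\|\le m$.

Now let $x\in D(A_Q)$, $f=(is-A_Q)x$ and $y=JK_1x$. Passivity gives $q(y)\le\|f\|\|x\|$, and (1) gives
$$x=(is-A_P)^{-1}f+B_P(P-Q)y.$$
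By (7), and (3) with $P$ in place of $Q$, the last term has squared norm at most $km\,q(y)$. Thus (4) gives $\|x\|\le(2+k)m\|f\|$. ∎

## 3. Proof of Theorem 2

The upper bound follows from Theorem 1(b). For the lower bound, assume $\Sigma<\infty$.

Given a unitary $V$ on $U=U_2$, let $X_1=L^2(0,M;U)$ and $D(L_1)=H^1(0,M;U)$, and define
$$L_1x=isx-x',\qquad G_1x=\frac{x(0)+Vx(M)}{\sqrt2},\qquad K_1x=\frac{x(0)-Vx(M)}{\sqrt2}.$$
Passivity holds with equality, and $L_1|_{\ker G_1}$ is skew-adjoint. So this is a strong passive node. For $Q=I$, the resolvent $(is-A_Q)^{-1}$ is integration from $0$, so $m_0\le M$.

Take any $x_2\in D(L_2)$. Put
$$u=G_2x_2,\quad y=K_2x_2,\quad a=\|y-u\|/\sqrt2,\quad b=\|y+u\|/\sqrt2,$$
so that $b^2-a^2=2\operatorname{Re}\langle y,u\rangle$. Choose a unit vector $e$ and a unitary $V$ with $y-u=\sqrt2\,ae$ and $y+u=\sqrt2\,bVe$. With $x_1(t)=(a+(b-a)t/M)e$, we have $(x_1,x_2)\in D(A)$. Consequently
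$$\frac{M(a+b)^2}4+\|x_2\|^2\le\Sigma^2\Big(\frac{(b-a)^2}M+\|(is-L_2)x_2\|^2\Big).\tag{8}$$
We make three choices of $x_2$.

*First, let $x_2=Hu$ with $u\neq0$.* Then $b^2-a^2=2p(u)$, and (8) gives $M(a+b)^2\le4\Sigma p(u)$. Also
$$(a+b)^2\ge4a^2+2p(u)=2\|(P-I)u\|^2+2p(u).$$
Hence $(1+k)M\le2\Sigma$.

*Second, let $x_2\in D(A_2)$.* Then $a=b$, and (8) gives $m_2\le\Sigma$.

*Third, suppose that $z=Hu$ satisfies $\|z\|^2>16m_2p(u)$.* By (5), $\operatorname{Re}\langle Cz,u\rangle\le-\|z\|^2/2$. So there is $t\in[0,2p(u)/\|z\|^2]$ with $p(u)+t\operatorname{Re}\langle Cz,u\rangle=0$. For $x_2=z+tR_2z$ we again have $a=b$. Since $tm_2\le1/8$, inequality (8) gives $7/8\le\Sigma t$. Thus $\|z\|^2\le\frac{16}7\Sigma p(u)$.

For every other $u$ we have $\|Hu\|^2\le16m_2p(u)\le16\Sigma p(u)$. Hence $\tau\le16\Sigma$. Adding the three bounds proves the theorem. ∎

## 4. Reduction of the wave–heat system

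### 4.1 The two nodes

The sets $\Omega_\pm$ are Lipschitz. Choose a $C^1$ vector field $Y$, tangent to $\partial\Omega$, with $Y\phi=1$ near $\overline\Gamma$. Its flow identifies a collar of the interface with $\overline\Gamma\times[-\delta_0,\delta_0]$, the second coordinate being $\phi$.

Let $V_\pm$ be the space of functions in $H^1(\Omega_\pm)$ that vanish on $\partial\Omega$, and let $\gamma$ be the trace on $\Gamma$. Reflection in the collar, followed by a fixed cutoff, maps $V_\pm$ to $V_\mp$. It preserves $\gamma$ and is bounded in both $L^2$ and $H^1$. In particular, $V_\pm=H_0^1(\Omega)|_{\Omega_\pm}$ and $\gamma V_+=\gamma V_-=:U$. Give $U$ the quotient norm from $V_-$.

*Wave node.* The space $\nabla V_+$ is closed in $L^2$ by Poincaré's inequality. On $X_1=\nabla V_+\times L^2(\Omega_+)$, define $L_1(\sigma,v)=(\nabla v,\operatorname{div}\sigma)$ for $v\in V_+$ and $\operatorname{div}\sigma\in L^2$. Set
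$$K_1(\sigma,v)=\gamma v,\qquad \langle G_1(\sigma,v),\gamma z\rangle_U=\int_{\Omega_+}\sigma\cdot\nabla\bar z+(\operatorname{div}\sigma)\bar z\quad(z\in V_+).$$
Passivity holds with equality, and $L_1|_{\ker G_1}$ is skew-adjoint. Solving the weak Neumann problem for $1-\Delta$ in $V_+$ shows that $G_1$ is onto. This is a strong passive node.

*Heat node.* On $X_2=L^2(\Omega_-)$, define $L_2w=\operatorname{div}(S\nabla w)$ for those $w\in V_-$ with $L_2w\in L^2$. Use the norm $(\|w\|_{H^1}^2+\|L_2w\|^2)^{1/2}$ on this domain. Set
$$G_2w=\gamma w,\qquad\langle K_2w,\gamma z\rangle_U=\int_{\Omega_-}S\nabla w\cdot\nabla\bar z+(L_2w)\bar z\quad(z\in V_-).$$
By the Lax–Milgram theorem, this is a passive node. It is not strong, because $\ker(1-L_2)$ is infinite-dimensional and embeds compactly in $L^2$.

The wave–heat generator $A$ is the coupled operator with $J=-I$.

### 4.2 The imaginary axis

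Write $\zeta=(v,w)\in H_0^1(\Omega)$. The equation $(is-A)(\sigma,\zeta)=(f_0,f')$ means that $is\sigma-\nabla\zeta|_{\Omega_+}=f_0$ and
$$is\int_\Omega\zeta\bar z+\int_{\Omega_+}\sigma\cdot\nabla\bar z+\int_{\Omega_-}S\nabla\zeta\cdot\nabla\bar z=\int_\Omega f'\bar z,\qquad z\in H_0^1(\Omega).\tag{9}$$

For $s\ne0$, eliminate $\sigma$. The gradient part of the resulting form is coercive after multiplication by $e^{i\theta}$, where $\theta$ is small and has the sign of $s$. So the problem is Fredholm of index zero.

For a homogeneous solution, taking real parts with $z=\zeta$ gives $\nabla\zeta=0$ in $\Omega_-$. Then (9) gives $\zeta=0$ in $\Omega_-$, and $(\Delta+s^2)\zeta=0$ in all of $\Omega$. By analyticity, $\zeta=0$.

For $s=0$, the heat form is coercive on $W=\{z\in H_0^1(\Omega):\nabla z|_{\Omega_+}=0\}$. The condition $\nabla\zeta|_{\Omega_+}=-f_0$, together with (9) for $z\in W$, therefore determines a unique $\zeta$. Since $H_0^1(\Omega)/W\cong\nabla V_+$, equation (9) then determines a unique $\sigma$.

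Thus $i\mathbb R\subset\rho(A)$. From now on we need only consider large $|s|$.

### 4.3 The reference damping, and proof of Theorem 3(a)

Put $\|z\|_s^2=\|\nabla z\|^2+|s|\|z\|^2$. Define the self-adjoint operator $Q=Q(s)\ge I$ on $U$ by
$$q(g)=\min\{\|z\|_s^2:z\in V_-,\ \gamma z=g\}.$$
It does not depend on $S$.

Let $w=Hg$, so that $p(g)\asymp\|\nabla w\|^2$. Put $\delta=|s|^{-1/2}$ and $\chi=\min(1,|\phi|/\delta)$. Testing $isw=L_2w$ against $\chi^2w\in H^1_0(\Omega_-)$ gives
$$|s|\|\chi w\|^2\lesssim\|\nabla w\|^2+\delta^{-1}\|\nabla w\|\|\chi w\|.$$
Hence $\|\chi w\|\lesssim\delta\|\nabla w\|$. The one-dimensional Poincaré inequality in the collar gives $\|w\|\lesssim\|\chi w\|+\delta\|\nabla w\|$. Therefore
$$q(g)\le\|w\|_s^2\lesssim p(g).$$
The definition of $K_2$ gives $|\langle Pg,g'\rangle|\lesssim\|w\|_s\,q(g')^{1/2}$. It follows that $k\lesssim1$ and $\tau\lesssim|s|^{-1}$.

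Taking real and imaginary parts of $\langle(is-A_2)w,w\rangle$ gives $m_2\lesssim|s|^{-1}$. Testing $is-A_Q$ on a fixed vector $(0,v)$ with $0\neq v\in C_c^\infty(\Omega_+)$ gives $m_0\gtrsim|s|^{-1}$. Theorem 1(b) now yields
$$\|(is-A)^{-1}\|\asymp m_0(s)=\|(is-A_{Q(s)})^{-1}\|.\tag{10}$$
This proves Theorem 3(a).

## 5. A boundary-layer estimate

The following estimate holds uniformly up to the junction $\overline\Gamma\cap\partial\Omega$. It will let us avoid any analysis of diffraction there.

The Lipschitz set $\Omega_+$ satisfies a uniform exterior ball condition. So $v\in H_0^1(\Omega_+)$ and $\Delta v\in L^2$ imply $v\in H^2(\Omega_+)$ [Ad]. We write $\mathbf n$ for the outward normal.

**Lemma 4.** *Let $0<h\le1$ and $v\in H^2\cap H_0^1(\Omega_+)$. Put $f=-(\Delta+h^{-2})v$ and $\mathcal E=h^{-2}\|v\|^2+\|f\|^2$. Then*
$$\int_{\partial\Omega_+}|\partial_{\mathbf n}v|^2+\int_{\Omega_+}\frac{h\,|v|^2}{(h+\phi)^4}\lesssim\mathcal E.$$

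*Proof.* Testing the equation against $v$ gives $\|\nabla v\|^2\le2\mathcal E$. Put $\mathcal L=|\nabla v|^2-h^{-2}|v|^2$. For a real $C^1$ field $Z$ and a real $C^1$ function $b$, integration by parts gives the Rellich–Morawetz identity
$$\begin{aligned}\operatorname{Re}\int f\big(Z\cdot\nabla\bar v+\tfrac12b\bar v\big)={}&\operatorname{Re}\sum_{j,l}\int\partial_jZ_l\,\partial_jv\,\partial_l\bar v+\tfrac12\int(b-\operatorname{div}Z)\mathcal L\\&+\tfrac12\operatorname{Re}\int\bar v\,\nabla b\cdot\nabla v-\tfrac12\int_{\partial\Omega_+}(Z\cdot\mathbf n)|\partial_{\mathbf n}v|^2.\end{aligned}\tag{11}$$
First take $b=0$ and a fixed smooth $Z$ with $Z\cdot\mathbf n\ge1$ almost everywhere. Such a field exists for every bounded Lipschitz set. This bounds the first integral in the lemma.

Next put
$$\rho=h+\phi,\quad g=|\nabla\phi|^2,\quad \mathcal Nv=\nabla\phi\cdot\nabla v,\quad Z=-\frac h\rho\nabla\phi,\quad b=\frac{hg}{\rho^2},$$
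and
$$I_1=\int\frac h{\rho^2}|\mathcal Nv|^2,\qquad I_2=\operatorname{Re}\int\frac{hg}{\rho^3}\bar v\,\mathcal Nv,\qquad I_3=\int\frac{hg^2}{\rho^4}|v|^2.$$
Since $\rho\ge h$, we have $Z=O(1)$, $b=O(h^{-1})$, and
$$\partial_jZ_l=\frac h{\rho^2}\partial_j\phi\,\partial_l\phi+O(1),\qquad b-\operatorname{div}Z=O(1),\qquad \nabla b=-\frac{2hg}{\rho^3}\nabla\phi+O(h^{-1}).$$
The boundary term in (11) is $O(\mathcal E)$ by the first step. Hence $I_1=I_2+O(\mathcal E)$.

Integrating by parts, and using $h\rho^{-3}\le h^{-2}$, gives
$$I_2=-\tfrac12\int\operatorname{div}(h\rho^{-3}g\nabla\phi)|v|^2=\tfrac32I_3+O(\mathcal E).$$
Therefore
$$0\le\int\frac h{\rho^2}\Big|\mathcal Nv-\frac{3g}{2\rho}v\Big|^2=I_1-3I_2+\tfrac94I_3=-\tfrac34I_3+O(\mathcal E).$$
So $I_3\lesssim\mathcal E$. Since $g\gtrsim1$ near $\overline\Gamma$ and $\rho\gtrsim1$ elsewhere, the lemma follows. ∎

## 6. Proof of Theorem 3(b)

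Write $\mathcal P=-h^2\Delta-1$ and $\|z\|_{H^1_h}^2=\|z\|^2+\|h\nabla z\|^2$. Let $\Gamma_h=\Omega\cap\{-h<\phi<0\}$.

We use standard semiclassical calculus [Zw] and the following theorem of Burq, Dehman and Le Rousseau. For $(x,\xi')\in T^*\partial\Omega$ with $|\xi'|\le1$, put $\xi^\pm=\xi'\mp\sqrt{1-|\xi'|^2}\,\mathbf n$.

**Propagation theorem** [BDL]. *Let $\mu$ and $\mu_\partial$ be finite nonnegative measures on $\overline\Omega\times\{|\xi|=1\}$ and $T^*\partial\Omega$. Suppose that, for all $a\in C_c^\infty(T^*\mathbb R^d)$,*
$$\int2\xi\cdot\nabla_xa\,d\mu=-\int_{|\xi'|\le1}\frac{a(x,\xi^+)-a(x,\xi^-)}{2\sqrt{1-|\xi'|^2}}\,d\mu_\partial,\tag{12}$$
*where the quotient is extended by continuity to $|\xi'|=1$. Then $\operatorname{supp}\mu$ is a union of maximal generalized bicharacteristics.*

This is the time-independent case of their main theorem. It is obtained by tensoring both measures with $dt$ and a Dirac mass at time frequency $1$.

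**Proposition 5.** *Assume GCC, and let $h$ be sufficiently small. Let $v\in H_0^1(\Omega_+)$, extended by zero, satisfy $\mathcal Pv=\ell_1+\ell_2$ in $H^{-1}(\Omega)$, where*
$$|\ell_1(z)|\le h\varepsilon\|z\|_{H_h^1(\Omega)},\qquad|\ell_2(z)|\le h^{1/2}\varepsilon\|z\|_{H_h^1(\Gamma_h)}.$$
*Then $\|v\|_{H^1_h}\lesssim\varepsilon$.*

*Proof.* Testing against $v$ shows that it suffices to prove $\|v\|\lesssim\varepsilon$. If this fails, there is a sequence with $h\to0$, $\varepsilon\to0$ and $\|v\|=1$. Put
$$\omega=(c_0+|\phi|/h)^2,\qquad c_0=1+4\|\nabla\phi\|_{L^\infty(\Omega)}.$$

*Step 1: $v$ is small in the layer.* The functional $\ell_2$ vanishes on $H_0^1(\Omega_+)$. Let $r_0\in H_0^1(\Omega_+)$ solve $(1-h^2\Delta)r_0=\ell_1$ in $\Omega_+$. Then $\|r_0\|_{H_h^1}\le h\varepsilon$, and $\mathcal P(v-r_0)=2r_0$ in $\Omega_+$. Lemma 4 applies to $v-r_0$ with $\mathcal E\lesssim h^{-2}$. It gives
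$$\|\omega^{-1}v\|\lesssim h^{1/2}.\tag{13}$$

*Step 2: smoothing the source.* Both weights $\varpi=\omega^{\pm1}$ satisfy $h|\nabla\varpi|\le\varpi/2$. Hence, for $z\in H_0^1(\Omega)$,
$$\operatorname{Re}\langle(1-h^2\Delta)z,\varpi^2z\rangle\ge\tfrac12\big(\|\varpi z\|^2+\|\varpi h\nabla z\|^2\big).\tag{14}$$
For $j=1,2$, let $r_j\in H_0^1(\Omega)$ solve $(1-h^2\Delta)r_j=\ell_j$ in $\Omega$. Then $\|r_1\|\le h\varepsilon$. Since $\omega\asymp1$ on $\Gamma_h$, inequality (14) gives $\|\omega r_2\|\lesssim h^{1/2}\varepsilon$.

Set $\psi=v-r_1-r_2$ and $F=2(r_1+r_2)/h$. Then
$$\|\psi-v\|\to0,\qquad(1-h^2\Delta)\psi=2v,\qquad\mathcal P\psi=hF.$$
In particular, $\psi\in H^3\cap H_0^1(\Omega)$. Introduce the norm
$$[z]=\|z\|+h^{-1/2}\|\omega^{-1}z\|.$$
From (13), from (14) with $\varpi=\omega^{-1}$, and from the bounds on $r_1,r_2$, we obtain
$$[\psi]+[h\nabla\psi]\lesssim1,\qquad|\langle F,z\rangle|\lesssim\varepsilon[z].\tag{15}$$

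We also have $\omega(y)/\omega(x)\lesssim(1+|x-y|/h)^2$. By Schur's test, semiclassical pseudodifferential operators with $C_c^\infty$ symbols are uniformly bounded for $[\,\cdot\,]$. The same holds for tangential operators of this kind in charts at $\partial\Omega$, and for bounded multipliers. If $B_0,\dots,B_d$ are operators of these types and $B=B_0+\sum_jB_jhD_j$, then (15) gives
$$\langle F,B\psi\rangle\to0.\tag{16}$$
This replaces the usual hypothesis $\|F\|\to0$, which need not hold here.

*Step 3: the measures.* Apply (11) on $\Omega$ to $\psi$, with $b=0$ and $Z=\mathbf n$ on $\partial\Omega$. By (16), $h\partial_{\mathbf n}\psi$ is bounded in $L^2(\partial\Omega)$.

Let $\underline\psi$ be the extension of $\psi$ by zero. Then
$$\mathcal P\underline\psi=hF\,1_\Omega+h(h\partial_{\mathbf n}\psi)\delta_{\partial\Omega}\longrightarrow0\quad\text{in }H_h^{-1}(\mathbb R^d),$$
because $\|hF\|\to0$ and $\|z\|_{L^2(\partial\Omega)}\lesssim h^{-1/2}\|z\|_{H^1_h}$. If $\chi\in C_c^\infty(\mathbb R^d)$ equals $1$ near the unit sphere, it follows that
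$$\|\underline\psi-\chi(hD)\underline\psi\|_{H_h^1}\to0.\tag{17}$$
Along a subsequence, $\underline\psi$ and $h\partial_{\mathbf n}\psi$ have semiclassical measures $\mu$ and $\mu_\partial$. By (17) and $\|\psi-v\|\to0$, the measure $\mu$ is a probability measure on $\overline{\Omega_+}\times\{|\xi|=1\}$.

*Step 4: the transport equation.* We verify (12) by the commutator argument of Gérard and Leichtnam [GL]. For $a$ supported over $\Omega$, it follows from (16) by taking limits in $\frac ih\langle[\mathcal P,B]\psi,\psi\rangle$, where $B$ quantizes $a$.

By a partition of unity, it remains to consider $a$ supported in a boundary chart. Use normal coordinates $(x',x_d)$, with $\Omega=\{x_d>0\}$. The principal symbol of $\mathcal P$ is $\xi_d^2-r(x,\xi')$, where $r=1-|\xi'|_x^2$. Denote its Hamiltonian field by $\mathsf H$.

Let $B=B_0+B_1hD_d$, where $B_j$ is tangential with symbol $a_j(x,\xi')\in C_c^\infty$. Green's formula and $\psi|_{\partial\Omega}=0$ give
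$$\frac ih\langle[\mathcal P,B]\psi,\psi\rangle=i\langle B\psi,F\rangle-i\langle F,B^*\psi\rangle-\langle B_1h\partial_{\mathbf n}\psi,h\partial_{\mathbf n}\psi\rangle_{\partial\Omega}.$$
The formal adjoint $B^*$ has the same form as $B$, so the first two terms on the right tend to zero by (16).

The operator $\frac ih[\mathcal P,B]$ is a polynomial of degree at most two in $hD_d$ with tangential coefficients. Its principal symbol is $\mathsf H(a_0+a_1\xi_d)$. Integrate the term of degree two by parts once; no boundary term appears. Then (17) allows us to pass to the limit:
$$\int\mathsf H(a_0+a_1\xi_d)\,d\mu=-\int a_1|_{x_d=0}\,d\mu_\partial.\tag{18}$$

By Whitney's theorem on even functions, we can write
$$a=\alpha_0(x,\xi',\xi_d^2)+\xi_d\,\alpha_1(x,\xi',\xi_d^2)$$
with smooth $\alpha_j$, compactly supported in $x$. Let $\theta$ be smooth, equal to $1$ on $[-1,\infty)$ and to $0$ on $(-\infty,-2]$. In (18) take
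$$a_j=\theta(r/\delta)\,\alpha_j(x,\xi',r).$$
Then $a=a_0+a_1\xi_d$ on $\{\xi_d^2=r\}$, and $\mathsf H$ is tangent to this set. So the left side of (18) equals the left side of (12). As $\delta\to0$, the right side of (18) tends to the right side of (12) by dominated convergence.

By the propagation theorem, the nonempty set $\operatorname{supp}\mu\subset\{\phi\ge0\}$ contains a maximal generalized bicharacteristic. This contradicts GCC. ∎

**Proof of Theorem 3(b).** Put $h=1/|s|$. Let $x=(\sigma,v)\in D(A_{Q(s)})$ and $(is-A_{Q(s)})x=f=(f_0,f_1)$. Passivity gives $q(\gamma v)\le\|f\|\|x\|$. Set
$$\varepsilon=\|f\|+\big(q(\gamma v)/h\big)^{1/2}.$$
Eliminating $\sigma=(\nabla v+f_0)/(is)$ gives, for $z\in H_0^1(\Omega)$,
$$\int_{\Omega_+}(h^2\nabla v\cdot\nabla\bar z-v\bar z)=h^2\int_{\Omega_+}(isf_1\bar z-f_0\cdot\nabla\bar z)-ish^2\langle Q\gamma v,\gamma z\rangle.\tag{19}$$
The first term on the right has modulus at most $h\varepsilon\|z\|_{H_h^1}$.

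Using $(1-|\phi|/h)_+z$ in the definition of $q$ gives $q(\gamma z)^{1/2}\lesssim h^{-1}\|z\|_{H_h^1(\Gamma_h)}$. So the last term of (19) is $O(h^{1/2}\varepsilon\|z\|_{H_h^1(\Gamma_h)})$.

Reflect the minimiser in the definition of $q(\gamma v)$. This gives $e\in V_+$ with $\gamma e=\gamma v$ and
$$\|e\|_{H_h^1}^2\lesssim h\,q(\gamma v)\le h^2\varepsilon^2.$$
Thus Proposition 5 applies to $v-e\in H_0^1(\Omega_+)$, with $\varepsilon$ multiplied by a constant and the contribution of $e$ included in $\ell_1$. We obtain $\|v\|_{H^1_h}\lesssim\varepsilon$, and hence
$$\|x\|\lesssim\varepsilon\le\|f\|+\sqrt{|s|\|f\|\|x\|}.$$
By (4), $m_0(s)\lesssim|s|$. The resolvent bound follows from (10).

The decay statements follow from the Borichev–Tomilov theorem [BT, Theorem 2.4]. For a bounded semigroup on a Hilbert space with $i\mathbb R\subset\rho(A)$, it states that an $O(|s|)$ resolvent bound implies $\|T(t)A^{-1}\|=O(1/t)$ and $\|T(t)x\|=o(1/t)$ for $x\in D(A)$. ∎

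## 7. Proof of Theorem 3(c)

Let $(e_j)$ be an orthonormal basis of Dirichlet eigenfunctions on $\Omega_+$, with $-\Delta e_j=s_j^2e_j$. Put $g_j=s_j^{-1}\partial_{\mathbf n}e_j|_\Gamma$ and $x_j=(\nabla e_j/(is_j),e_j)$. Then
$$\|x_j\|^2=2,\qquad (is_j-L_1)x_j=0,\qquad K_1x_j=0.$$
Hence $x_j=H_Q(is_j)G_1x_j$ for $Q=Q(s_j)$. By (3) and $Q\ge I$,
$$2\le m_0(s_j)\,\|G_1x_j\|_U^2.\tag{20}$$

Since $U$ embeds continuously in $H^{1/2}(\Gamma)$, the singular values $\kappa_l$ of $U\hookrightarrow L^2(\Gamma)$ satisfy $\kappa_l^2\lesssim l^{-1/(d-1)}$. With the corresponding orthonormal system $(\chi_l)$ in $L^2(\Gamma)$,
$$\|G_1x_j\|_U^2=\sum_l\kappa_l^2\,|\langle g_j,\chi_l\rangle|^2.\tag{21}$$

Apply Lemma 4, with $h=1/m$, to $\sum_{m\le s_j<m+1}c_je_j/s_j$. This gives $\|\sum c_jg_j\|^2\lesssim\sum|c_j|^2$. In particular $\|g_j\|\lesssim1$, and by duality
$$\sum_{m\le s_j<m+1}|\langle g_j,\chi_l\rangle|^2\lesssim1$$
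uniformly in $m$ and $l$.

Let $\Lambda$ be large. Put $\ell(\Lambda)=\log\Lambda$ if $d=2$, and $\ell(\Lambda)=1$ if $d\ge3$. The terms of (21) with $l>\Lambda^{d-1}$ contribute $O(\Lambda^{-1})$ for every $j$. The remaining terms, summed over $s_j\in[\Lambda,2\Lambda]$, contribute at most
$$C\Lambda\sum_{l\le\Lambda^{d-1}}l^{-1/(d-1)}\lesssim\Lambda^{d-1}\ell(\Lambda).$$
By Weyl's law there are at least $c\Lambda^d$ such indices $j$. So one of them satisfies $\|G_1x_j\|_U^2\lesssim\ell(\Lambda)/\Lambda$. By (10) and (20),
$$\sup_{\Lambda\le s\le2\Lambda}\|(is-A)^{-1}\|\gtrsim\Lambda/\ell(\Lambda).\tag{22}$$

If $\Omega_+$ is a disc of radius $R$ compactly contained in $\Omega$, use instead the lowest eigenfunction with angular dependence $e^{im\vartheta}$. Then $s_j\sim m/R$ and $\|G_1x_j\|_U^2\lesssim\|g_j\|^2_{H^{-1/2}}\lesssim1/m$. So (22) holds with $\ell=1$.

Finally, take $\Lambda=Ct\,\ell(t)$ with $C$ large. By (22), there are $s\in[\Lambda,2\Lambda]$ and a unit vector $x\in D(A)$ with $\|(is-A)x\|\le1/(2t)$. Then $\|T(t)x-e^{ist}x\|\le1/2$, and
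$$\tfrac12\le\|T(t)x\|\le\|T(t)A^{-1}\|\,\|Ax\|\lesssim t\,\ell(t)\,\|T(t)A^{-1}\|.$$
This proves Theorem 3(c). ∎
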